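\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assertion}[theorem]{Assertion}

\title{Minimal surfaces with total curvature greater than $-8\pi$ in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pyo and Rodr\'\i guez proved in~\cite{pr} that a complete minimal surface of $\H^2\times\R$ with total curvature $-2\pi$ is a Scherk graph over an ideal quadrilateral. For the values $-4\pi$ and $-6\pi$, the possible asymptotic boundaries of embedded examples have been listed in~\cite{cir}.

We classify the complete orientable immersed minimal surfaces with total curvature greater than $-8\pi$. Each one is a horizontal catenoid or is simply-connected, and the bound is sharp. We determine the simply-connected surfaces for every finite value of the total curvature: they correspond to pairs of coprime polynomials. We also show that a non-orientable surface in the same range must be a M\"obius strip of total curvature $-6\pi$, and we construct such strips.
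\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 53C42, 35B51

\section{Introduction}

The complete minimal surfaces of $\R^3$ with small total curvature can be listed. Osserman~\cite{oss} showed that the value $-4\pi$ characterizes the catenoid and Enneper's surface. Meeks~\cite{me} extended the list to all values greater than $-8\pi$, where the only further non-flat example is a M\"obius strip.

In $\H^2\times\R$, Hauswirth and Rosenberg~\cite{hr} proved that a finite total curvature is a multiple of $-2\pi$, and the ends were described in~\cite{hr,hnst,hmr}. Known examples include the Scherk graphs over ideal polygons~\cite{cr}, the horizontal catenoids and $k$-noids~\cite{mr,p}, surfaces of positive genus~\cite{mmr}, and the twisted Scherk disks of Pyo and Rodr\'\i guez~\cite{pr}.

As for classification, total curvature zero forces a vertical plane~\cite{hst}, and the main theorem of~\cite{pr} says that $-2\pi$ forces a Scherk graph over an ideal quadrilateral. The horizontal catenoids are the only examples with two ends, both planar~\cite{hnst,hmr}. The work closest to ours is by Castro-Infantes and Rodr\'\i guez~\cite{cir}. They prove that an \emph{embedded} surface with total curvature $-4\pi$ or $-6\pi$ is a horizontal catenoid or a disk, list the possible asymptotic boundaries of these disks, and construct some disks with total curvature $-6\pi$. They do not determine the disks themselves.

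Here we drop embeddedness and determine the surfaces. For every $m\geq1$, the simply-connected ones with total curvature $-2m\pi$ correspond to pairs of coprime polynomials whose degrees add up to $m$. They form $\lfloor m/2\rfloor+1$ connected families, each with $2m-2$ parameters (Theorem~\ref{th:disks}). Apart from these and the horizontal catenoids, there is no complete orientable minimal surface with total curvature greater than $-8\pi$ (Theorem~\ref{th:main}). The $3$-noids, whose total curvature is $-8\pi$, show that the bound is sharp. The main difficulty is to exclude immersed annuli with one planar end and one quadrilateral end, since the two ends may cross and Alexandrov reflection does not apply. We do this with barriers for the sinh-Gordon equation on a flat surface with cone points.

Orientability cannot be removed. We construct M\"obius strips with total curvature $-6\pi$ (Theorem~\ref{th:moebius}), which to our knowledge are the first non-orientable examples with finite total curvature in $\H^2\times\R$. No other non-orientable type occurs above $-8\pi$. We do not parameterize all these strips, nor do we decide which of the disks are embedded.

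\section{Preliminaries}

Surfaces are connected and immersed, and they are oriented unless we say otherwise. Let $X=(F,h):M\to\H^2\times\R$ be a conformal minimal immersion with $h$ non-constant, and let $\eta$ be the holomorphic 1-form with $\Im\eta=dh$. We choose the unit normal so that its vertical component $N_3$ is the Jacobian of $F$, and we write
\[
N_3=\tanh\omega,\qquad f(\omega)=\sinh\omega\cosh\omega .
\]
Let $w=s+it$ be a local primitive of $\eta$. Then (see~\cite{hr,hst}) the induced metric is $\cosh^2\omega\,|dw|^2$, and $F$ pulls back the hyperbolic metric and area form to
\begin{equation}\label{eq:F}
\cosh^2\omega\,ds^2+\sinh^2\omega\,dt^2\qquad\mbox{and}\qquad f(\omega)\,ds\wedge dt .
\end{equation}
The curves $s\mapsto F(s+it)$ have geodesic curvature $-\omega_t/\cosh\omega$, and
\begin{equation}\label{eq:sg}
\Delta\omega=f(\omega),\qquad \Delta=\partial_s^2+\partial_t^2 .
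\end{equation}
The zeros of $\eta$ are the points where $N_3=\pm1$, and we call them \emph{positive} or \emph{negative} accordingly. If $z$ is a coordinate centered at a zero of order $j$, then $\omega\pm j\log|z|$ is smooth. We denote by $k_+$ and $k_-$ the numbers of positive and negative zeros, with multiplicity.

\begin{theorem}\cite{hr,hnst}\label{th:hr}
Let $M$ be a complete minimal surface with finite total curvature. Then:
\begin{enumerate}
\item $M$ is conformally a closed Riemann surface of genus $g$ minus $n\geq1$ points, at which $\eta$ has poles of orders $m_i+2\geq2$.
\item $M$ is proper and $N_3$ tends to zero at the ends.
\item The $i$-th end is asymptotic to a polygon at infinity. Its edges are $m_i+1$ geodesics at height $+\infty$ alternating with $m_i+1$ geodesics at height $-\infty$, and they are joined by vertical lines.
\item The total curvature is
\begin{equation}\label{eq:jm}
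\int_MK=2\pi\Big(2-2g-2n-\sum m_i\Big)=-2\pi(k_++k_-).
\end{equation}
\end{enumerate}
\end{theorem}

An end is \emph{planar} if $m_i=0$. The period of $\eta$ around an end is, up to sign, its vertical flux. This flux is the length of the upper edges minus that of the lower edges, measured outside horocycles at the vertices~\cite[Section 2]{cir}, so it vanishes at a planar end. Hence $\eta$ has no residues when at most one end is non-planar.

Suppose that $\eta$ has no residues. Then $w$ is an $(m_i+1)$-sheeted covering from the $i$-th end onto a set $\{|w|>R\}$. We call \emph{wings} the components of $\{|s|>R\}$ in the ends. For a wing $W$ we put
\[
\kappa(W)=\lim_{\rho\to\infty}e^{\rho}\int_{W\cap\{|s|>\rho\}}f(\omega)\,ds\,dt .
\]
We identify the polygon of an end with its projection to $\H^2$, oriented as the boundary of a large compact piece of $M$.

\begin{lemma}\label{lem:ends}
Let $M$ be as in Theorem~\ref{th:hr}, and assume that $\eta$ has no residues.
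\begin{enumerate}
\item $|\omega|+|\nabla\omega|=O(e^{-|w|})$ at the ends.
\item The limit $\kappa(W)$ exists. It is zero at a planar end. It is positive if the polygon of the end is the counterclockwise boundary of an ideal quadrilateral.
\item The algebraic areas enclosed by the polygons add up to $2\pi(k_+-k_-)$.
\item If $\sum(m_i+1)\leq2$, then $M$ is embedded.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta|\omega|\geq|\omega|$ where $\omega\neq0$, while $\phi=ce^{-|w|}+\varepsilon|w|$ satisfies $\Delta\phi\leq\phi$ for $|w|\geq1$. Since $\omega$ is bounded at the ends, the maximum principle gives $|\omega|\leq\phi$ for a fixed $c$ and every $\varepsilon>0$. Interior estimates then give item 1.

By~\eqref{eq:F}, on each component of $\{\pm t>R\}$ the curves $s\mapsto F(s+it)$ converge in $C^1$ to a unit speed geodesic as $t\to\pm\infty$, and they lie at distance $O(e^{-3|w|/4})$ from it. These geodesics are the edges of the polygon. In a wing, the line $|s|=\rho$ is mapped to a curve of length $O(e^{-3\rho/4})$ joining two consecutive edges. Take the half-plane model $\{y>0\}$ with their common vertex at infinity. The incoming and outgoing edges can be written as $(x_{\rm in},e^{|s|})$ and $(x_{\rm out},e^{|s|})$. The area form is $d(dx/y)$, so Stokes' theorem gives
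\[
\int_{W\cap\{|s|>\rho\}}f(\omega)=(x_{\rm in}-x_{\rm out})e^{-\rho}+O(e^{-3\rho/2}).
\]
This proves item 2.

The images of the curves $\max(|s|,|t|)=\rho$ have length $O(\rho)$ and are exponentially close to the truncated polygons. Hence $\int_Mf(\omega)\,ds\,dt$ is the total algebraic area. By~\eqref{eq:sg} and the divergence theorem, it also equals $2\pi(k_+-k_-)$.

Finally, the distance from $X(p)$ to a fixed point is $|w(p)|+O(1)$. So the area of $M$ in a ball of radius $r$, divided by $\pi r^2$, tends to $\sum(m_i+1)$. By the monotonicity formula in non-positive curvature~\cite{an}, this ratio is non-decreasing, and it is constant only if the radial field is tangent to $M$. If the limit is at most $2$ and the center is a multiple point, the ratio is constant. The distance to the center is then a proper function on $M$ with two zeros and no other critical point. This contradicts connectedness.
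\end{proof}

\section{Examples with finite total curvature}

We now start from $w$ and solve~\eqref{eq:sg}. When all zeros are positive, this is the construction of harmonic embeddings of $\C$ in~\cite{wa,httw}. Zeros of both signs appear in Hitchin's equations for $SL(2,\R)$~\cite{hi}, whose theory on punctured surfaces is developed in~\cite{bb}. We only need the elementary case below.

A \emph{signed cover} is a Riemann surface $\Sigma$ with a proper holomorphic map $w:\Sigma\to\C$ that has finitely many branch points, each marked with a sign. A \emph{solution} on an open subset of $\Sigma$ is a function $\omega$ that satisfies~\eqref{eq:sg} off the branch points, with $\omega\pm j\log|z|$ smooth at each branch point of order $j$ and sign $\pm$. Near a positive branch point, write $w=w_0+z^{j+1}$ and $u=\omega+j\log|z|$. The equation becomes
\[
4\Delta_zu=(j+1)^2\big(e^{2u}-|z|^{4j}e^{-2u}\big),
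\]
and there is a similar formula at a negative one. The right-hand side is smooth and has positive derivative in $u$. So the difference $D$ of two solutions satisfies $\Delta_zD=qD$ with $q>0$, also at the branch points. In particular,
\begin{equation}\label{eq:mp}
\mbox{\it a difference of two solutions has no negative local minimum.}
\end{equation}

\begin{lemma}\label{lem:exist}
Let $U$ be $\Sigma$, or a domain of $\Sigma$ bounded by finitely many straight lines and rays that avoid the branch points. There is a unique solution $\omega$ on $U$ that vanishes on $\partial U$ and at infinity, and $\omega=O(e^{-|w|})$.

If $U=\Sigma$ and $w$ varies among rational functions with fixed polar divisor and simple branch points, then $\omega$ varies continuously.
\end{lemma}

\begin{proof}
Uniqueness follows from~\eqref{eq:mp}. As the nonlinearity is increasing, the Dirichlet problem with zero data has a solution $\omega_R$ on $U\cap\{|w|<R\}$. Let $\ell$ have compact support, equal $-j\log|z|$ near each branch point, and be smooth elsewhere. For a large constant $c$ we have $\ell+c>0$ and $\Delta\ell\leq f(\ell+c)$, so $|\omega_R|\leq\ell+c$. This also bounds $\Delta_zu$, and hence $u$, near the branch points. A subsequence therefore converges to a solution that is bounded at infinity. It decays by the argument for item 1 of Lemma~\ref{lem:ends}. These bounds are locally uniform when $w$ varies, so uniqueness gives continuity.
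\end{proof}

Suppose that $\Sigma\subset\C$ and $dw=ab\,dz$, where $a$ and $b$ are holomorphic and have no common zero. Mark the zeros of $a$ as positive and those of $b$ as negative. Write the solution on $\Sigma$ as $\omega=\log|b/a|+u$. Then $u$ is smooth and
\begin{equation}\label{eq:u}
4\Delta_zu=|b|^4e^{2u}-|a|^4e^{-2u}.
\end{equation}
Consider the 1-forms
\begin{equation}\label{eq:forms}
\chi_1=\tfrac12e^ub^2dz,\qquad \chi_2=\tfrac12e^{-u}\bar a^2d\bar z,\qquad \chi=\chi_1+\chi_2,\qquad \mu=*du .
\end{equation}
They satisfy $d\chi_j=-i\mu\wedge\chi_j$ and $d\mu=\frac i2\chi\wedge\bar\chi$. So $(\chi,\mu)$ satisfies the structure equations of $\H^2$. On the universal cover of $\Sigma$ there are then a map $F$ to $\H^2$ and a unit vector field $\mathbf e$ along $F$ with
\[
dF=\chi\,\mathbf e,\qquad \nabla\mathbf e=i\mu\,\mathbf e .
\]
The equation for $\chi_1$ says that $F$ is harmonic. The map $X=(F,\Im w)$ induces the metric
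\[
|\chi|^2+(\Im\,dw)^2=\tfrac14\big(e^u|b|^2+e^{-u}|a|^2\big)^2|dz|^2=\cosh^2\omega\,|dw|^2 .
\]
Hence $X$ is a complete conformal minimal immersion, with $\eta=dw$ and $N_3=\tanh\omega$. The curvature of this metric decays exponentially, so it is integrable on $\Sigma$.

\subsection{Simply-connected examples}

When $a$ and $b$ are non-zero coprime polynomials, we take $\Sigma=\C$ and denote the immersion by $X_{a,b}$.

\begin{theorem}\label{th:disks}
Up to congruence, the complete simply-connected minimal surfaces of $\H^2\times\R$ with total curvature $-2m\pi$ are exactly the $X_{a,b}$ with $\deg a+\deg b=m$.

For $m\geq1$ we may take $a$ and $b$ monic, with the roots of $ab$ adding up to zero. Two such pairs give congruent surfaces if and only if, up to exchanging $a$ and $b$, their roots correspond under a map $z\mapsto\lambda z$ or $z\mapsto\lambda\bar z$ with $\lambda^{2m+2}=1$. The congruence classes therefore form $\lfloor m/2\rfloor+1$ connected families of real dimension $2m-2$.
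\end{theorem}

\begin{proof}
By~\eqref{eq:jm}, $X_{a,b}$ has total curvature $-2\pi\deg(ab)$. Conversely, let $M$ be simply-connected with total curvature $-2m\pi$. By Theorem~\ref{th:hr}, $M$ is conformally $\C$ and $\eta/dz$ is a polynomial of degree $m$. Factor it as $ab$ according to the signs of its zeros. The function $\omega$ of $M$ is the one given by Lemma~\ref{lem:exist}. If $m=0$, then $\omega=0$ and $M$ is a vertical plane. Otherwise~\eqref{eq:F} determines $F$ up to an isometry near a point where $\omega\neq0$, and then everywhere by analyticity. So $M$ is congruent to $X_{a,b}$.

The surface depends only on $\eta$ and the signs, so an affine change of $z$ gives the normalization. A congruence induces a conformal or anticonformal automorphism of $\C$ that preserves $\Im\eta$ up to sign and preserves or reverses all the signs. For normalized pairs these automorphisms are the maps in the statement. Each of them comes from a congruence, by the uniqueness just proved. Finally, the normalized pairs of given degrees form the complement in $\C^{m-1}$ of the zero set of their resultant, and this complement is connected.
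\end{proof}

\begin{remark}\rm
If $b$ is constant and $m\geq1$, then $\omega>0$ and $F$ is a diffeomorphism onto an ideal polygon~\cite{httw}. This family consists of the Scherk graphs, and for $m=1$ it is the only family. The twisted Scherk example of total curvature $-4k\pi$ has $\deg a=\deg b=k$, because the rotation about its vertical line exchanges the signs.
\end{remark}

\subsection{M\"obius strips}

The next examples are perturbations of a small copy of Meeks' strip~\cite{me}, placed so that its limit normal is horizontal.

\begin{theorem}\label{th:moebius}
There exist complete minimal M\"obius strips in $\H^2\times\R$ with total curvature $-6\pi$.
\end{theorem}

\begin{proof}
For $(\sigma,\zeta)\in\R\times\C$ with $|\sigma|,|\zeta|\leq\delta$, let
\[
c_0=e^{\sigma/2}\sqrt{1+\zeta},\qquad c_3=e^{-\sigma/2}\sqrt{1+\zeta},\qquad c_2=-1/c_1,
\]
where $c_1>0$ is defined by $c_1^2-c_1^{-2}=|c_0|^2-|c_3|^2$. Note that $c_0c_3+c_1c_2=\zeta$. On $\Sigma=\C\setminus\{0\}$, and for $0<\varepsilon\leq1$, we take
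\[
a=\sqrt\varepsilon\,\frac{c_0+c_1z+c_2z^2+c_3z^3}{z^2},\qquad
b=\sqrt\varepsilon\,\frac{\bar c_0z^3-c_1z^2+c_2z-\bar c_3}{z^2}.
\]
At $\sigma=\zeta=0$ the numerators are $z^3-z^2\pm(z+1)$, which have six distinct roots in total. We fix $\delta$ small enough for this to persist. The residue of $ab\,dz$ is $\varepsilon(|c_0|^2-c_1^2+c_2^2-|c_3|^2)=0$, so $w$ is rational and the construction above applies.

The involution $I(z)=-1/\bar z$ satisfies $I^*dw=-d\bar w$ and $I^*(b^2dz)=\bar a^2d\bar z$, and it exchanges the signs. By uniqueness, $\omega$ and $u$ are odd under $I$. Hence $\chi$, $\mu$ and $\Im w$ descend to the M\"obius strip $\Sigma/I$. Work in the Poincar\'e disk, let $\varphi$ be the argument of $\mathbf e$, and start with $F=0$ and $\varphi=0$ at $z=1$. Let $F_1$ and $\varphi_1$ be the values reached at $z=-1$ along the upper unit half-circle. This path generates $\pi_1(\Sigma/I)$, so $X$ descends if $F_1=0$ and $\varphi_1=0$.

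We claim that $u\to0$ in $C^1_{\rm loc}$ as $\varepsilon\to0$, uniformly in $(\sigma,\zeta)$. Take $\psi\geq0$ with compact support in $\Sigma$ and $\Delta_z\psi<0$ near the zeros of $b$. The ratio $|b/a|$ tends to $e^{\pm\sigma}$ at the ends. So, for a large $c$ independent of the parameters, $c+\varepsilon^2\psi$ is a supersolution of~\eqref{eq:u} that exceeds $u$ at the ends. Being odd, $u$ is therefore uniformly bounded, and $\Delta_zu=O(\varepsilon^2)$ locally. Any limit is bounded, harmonic and odd, hence zero. This proves the claim. Computing residues in~\eqref{eq:forms}, we get
\[
F_1=\varepsilon\big(-\pi i\bar\zeta+o(1)\big),\qquad
\varphi_1=\frac12\int_{|z|=1}*du+O(\varepsilon^2).
\]

Let $\sigma=\delta$. Choose $R$ such that $ab\neq0$ and $\log|b/a|>\delta/2$ for $|z|\geq R$. For small $\varepsilon$ we have $\omega>0$ on $|z|=R$, and therefore on $|z|\geq R$. The function $\log|b/a|$ has no flux across $|z|=R$, so
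\[
\int_{|z|=1}*du=-\int_{|z|>R}f(\omega)\,|ab|^2\,dx\,dy+O(\varepsilon^2).
\]
By Fatou's lemma, $\varphi_1/\varepsilon^2\to-\infty$, uniformly in $\zeta$. In the same way $\varphi_1/\varepsilon^2\to+\infty$ when $\sigma=-\delta$. Thus, for each small $\varepsilon$, the continuous map $(\varphi_1,F_1/\varepsilon)$ is homotopic to $(-\sigma,-\pi i\bar\zeta)$ without zeros on the boundary of the parameter cylinder. So it has a zero inside. The form $\eta$ has six zeros on the double cover, and~\eqref{eq:jm} gives total curvature $-6\pi$.
\end{proof}

\section{Surfaces with total curvature greater than $-8\pi$}

\begin{theorem}\label{th:main}
Let $M$ be a complete minimal surface immersed in $\H^2\times\R$ with total curvature greater than $-8\pi$. If $M$ is orientable, then it is a horizontal catenoid or is congruent to some $X_{a,b}$ with $\deg a+\deg b\leq3$. Otherwise it is a M\"obius strip with total curvature $-6\pi$.
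\end{theorem}

\begin{proof}
Suppose that $M$ is non-orientable. Formula~\eqref{eq:jm} on its double cover gives $\int_MK=2\pi\big(\chi(M)-\sum(m_i+1)\big)$, where the sum runs over the ends of $M$ and the Euler characteristic $\chi(M)$ is at most $0$. If $\sum(m_i+1)\leq2$, then $M$ has one end or two planar ends, so no end has vertical flux. The proof of item 4 in Lemma~\ref{lem:ends} shows that $M$ is properly embedded, hence orientable. So $\sum(m_i+1)=3$ and $\chi(M)=0$, as claimed.

Now let $M$ be orientable. By~\eqref{eq:jm}, $2g+2n+\sum m_i\leq5$. Theorem~\ref{th:disks} covers the disks. A surface with a single planar end is a vertical plane, by the maximum principle. A surface with two planar ends is a horizontal catenoid, by~\cite{hnst} and~\cite[Theorem 5]{hmr}. There remain the torus with one end and $m_1=1$, and the annulus with $(m_1,m_2)=(0,1)$.

In both cases $\eta$ has no residues and $k_++k_-=3$. The algebraic area of the four-sided polygon is the sum of the signed areas of two ideal triangles, each equal to $0$ or $\pm\pi$. By Lemma~\ref{lem:ends} it is an odd multiple of $2\pi$. After a reflection of $\H^2$ we therefore have $k_+=2$ and $k_-=1$, and the polygon is the counterclockwise boundary of an ideal quadrilateral.

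The torus would be embedded, by Lemma~\ref{lem:ends}. But a properly embedded minimal surface with finite topology and one end, asymptotic to a polygon that projects onto the boundary of a convex domain, is a vertical graph~\cite[Theorem 7]{hmr}. So the torus does not exist.

On the annulus, $w$ is a rational function with one simple pole and one double pole. By Lemma~\ref{lem:ends}, $\kappa=0$ on both wings of the first end and $\kappa>0$ on all wings of the second. The next lemma excludes this.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $\Sigma$ be the signed cover given by a rational function $w$ with one simple pole and one double pole, and with $k_+=2$, $k_-=1$. Its solution $\omega$ cannot have $\kappa=0$ on both wings of the simple pole and $\kappa>0$ on all wings of the double pole.
\end{lemma}

The rest of the paper proves this lemma. The reflection comparisons are in the spirit of the moving plane method~\cite{gnn}.

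\subsection{Model solutions}

Let $\mathcal C$ be the cone of angle $4\pi$, that is, the signed cover $z\mapsto z^2$ with a positive branch point. We use flat polar coordinates $(r,\theta)$, with $\theta\in\R/4\pi\Z$. For $d>0$ consider the half-plane
\[
Z(\theta_0,d)=\{|\theta-\theta_0|<\pi/2,\ r\cos(\theta-\theta_0)\geq d\}.
\]
If $V$ is the complement of two or three such half-planes, bounded by lines and rays, we call \emph{model} the solution $v_V$ of Lemma~\ref{lem:exist}, extended by zero. It is positive on $V$ and increases with $V$. It has two further properties.
\begin{itemize}
\item[(a)] For $0<\lambda\leq1$ we have $v_V(r,\theta)\leq v_{\lambda V}(\lambda r,\theta)$, because $v_V(r/\lambda,\theta)$ is a subsolution on $\lambda V$ with the same singularity. Since $\lambda V\subset V$, the function $v_V$ is non-increasing in $r$.
\item[(b)] Suppose that $\theta\mapsto2\theta_0-\theta$ maps $V\cap\{\theta_0-2\pi<\theta<\theta_0\}$ into $V$. Then~\eqref{eq:mp} gives $v_V(r,\theta_0-\theta)\leq v_V(r,\theta_0+\theta)$ for $0\leq\theta\leq2\pi$.
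\end{itemize}
Let $\Phi_d$ be the model for the complement of $Z(0,d)\cup Z(2\pi,d)$. It is even and $2\pi$-periodic in $\theta$, so it is also a function on the plane. Reflecting in lines through its pole, as in (b), shows that it is non-decreasing for $\theta\in[0,\pi]$.

We call a function $\underline\omega$ on a signed cover a \emph{barrier} if it tends to zero at infinity and has a \emph{support} at every point $p$. A support is a solution $\psi$ near $p$ such that $\underline\omega-\psi$ is continuous, non-negative and zero at $p$. By~\eqref{eq:mp}, every barrier satisfies $\underline\omega\leq\omega$.

\subsection{Estimates on the three-sheeted cover}

Let $\Sigma$ be as in Lemma~\ref{lem:annulus}. We denote by $A,B$ the positive branch points and by $C$ the negative one, and we use the same letters for their images in $\C$. In this subsection they form a non-degenerate triangle, with angles $\alpha,\beta,\gamma$ and sides
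\[
|AC|=2d_A,\qquad |BC|=2d_B,\qquad |AB|=L .
\]
A point is called \emph{upper} if the line $AB$ separates it from $C$. Let $E$ be the sheet over the exterior of the triangle that contains the simple pole, and let
\[
H_A=\{|w-C|<|w-A|\},\qquad H_B=\{|w-C|<|w-B|\}.
\]
Place $\Phi_{d_B}$ on $\C\setminus H_B$ with its pole at $B$, and let $\varpi$ be its odd extension across $\partial H_B$. It satisfies~\eqref{eq:sg} off $B$ and $C$, and $\varpi(B+C-w)=-\varpi(w)$.

Let $\Gamma_A$ and $\Gamma_B$ be the rays that prolong the segment $AB$. Let $\Gamma_C\subset H_A\cap H_B$ be the ray from $C$ opposite to the interior bisector. Cutting over these rays splits $\Sigma$ into sheets $\Sigma_0,\Sigma_1,\Sigma_2$, and along each cut two sheets are glued crosswise. Up to renaming the sheets and exchanging $A$ and $B$, there are three types:
\begin{itemize}
\item[I.] $A$ joins $\Sigma_0,\Sigma_1$, while $B$ and $C$ both join $\Sigma_0,\Sigma_2$.
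\item[II.] $A$ joins $\Sigma_0,\Sigma_1$, $B$ joins $\Sigma_0,\Sigma_2$, and $C$ joins $\Sigma_1,\Sigma_2$.
\item[III.] $A$ and $B$ join the same two sheets.
\end{itemize}

The barriers for types I and II follow a common pattern. Close the cut $\Gamma_C$ inside each sheet. This gives a cover $\Sigma'$ branched only at $A$ and $B$, with points $C_j\in\Sigma_j$ over $C$. If we also close $\Gamma_B$, then $\Sigma_0\cup\Sigma_1$ becomes a copy $\mathcal C_A$ of the cone, with vertex $A$. The lift of $H_A$ to $\mathcal C_A$ through $C_0$ or $C_1$ changes sheet only if $\alpha>\pi/2$, and its part beyond $\Gamma_A$ lies over upper points $p$ with $\angle BAp>\pi/2$. The same holds for $H_B$ in the cone $\mathcal C_B=\Sigma_0\cup\Sigma_2$.

We will choose disjoint lifts $O,O'\subset\Sigma'$ of convex sets, through the two points $C_j$ that are joined in $\Sigma$. Glued along $\Gamma_C$, they form a domain $V$ in the cone with vertex $C$. Let $v=v_V$. We will also choose functions $u_A$ on $\mathcal C_A$ and $u_B$ on $\mathcal C_B$, each a maximum of models. Put
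\[
u=u_A\mbox{ on }\Sigma_1,\qquad u=u_B\mbox{ on }\Sigma_2,\qquad u=\max(u_A,u_B)\mbox{ on }\Sigma_0 .
\]
Define $\underline\omega=-v$ on $V$ and $\underline\omega=u$ on $\Sigma\setminus V$. Then $\underline\omega$ is a barrier provided that:
\begin{itemize}
\item[(i)] in $\Sigma_0$, $u_B\leq u_A$ on both banks of $\Gamma_A$, and $u_A\leq u_B$ on both banks of $\Gamma_B$;
\item[(ii)] $u=0$ on $O\cup O'$;
\item[(iii)] $\underline\omega$ has supports along $\partial V$.
\end{itemize}

\begin{assertion}\label{as:I}
In type I, $\omega\geq\varpi$ on $E$.
\end{assertion}

\begin{proof}
Let $O$ be the lift of $H_A\cap H_B$ through $C_0$, and $O'$ the lift of $H_B$ through $C_2$. Then
\[
V=\mathcal C\setminus\big(Z(0,d_A)\cup Z(\gamma,d_B)\cup Z(\gamma+2\pi,d_B)\big),
\]
so $v\leq-\varpi$ on $V$. Let $v^*$ be the mirror image of $v$ in $\partial H_A$. It is a model on $\mathcal C_A$ that vanishes on the lift of $H_A$ through $C_0$. Measuring angles from the direction of $C$, we take
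\[
u_A=\max(\Phi_{d_A},v^*),\qquad u_B=\Phi_{d_B}.
\]

At the point of $\Gamma_B$ at distance $r$ from $B$, we have $u_B=\Phi_{d_B}(r,\alpha+\gamma)$ on both banks. There
\[
v^*\leq\Phi_{d_B}(r+L,|\alpha-\gamma|)\leq u_B .
\]
The other term of $u_A$ is $\Phi_{d_A}(r+L,\alpha)$. If it is non-zero, then $(r+L)\cos\alpha<d_A$. With $\lambda=r/(r+L)$, this gives
\[
\lambda d_A<d_A-L\cos\alpha=2d_B\cos\gamma-d_A .
\]
Adding $\lambda d_A<d_A$, we get $\lambda d_A<d_B$. By (a), $\Phi_{d_A}(r+L,\alpha)\leq\Phi_{\lambda d_A}(r,\alpha)\leq u_B$. The same computation with $A$ and $B$ exchanged gives $u_B\leq\Phi_{d_A}\leq u_A$ on $\Gamma_A$. So (i) holds.

The function $u_B$ vanishes over $H_B$, and $u_A$ vanishes on the lift of $H_A$ through $C_0$. This lift contains $O\setminus\Sigma_2$. It also contains $O'\setminus\Sigma_2$: that set is non-empty only if $\beta$ is obtuse, and then $\alpha$ is acute and its points lie in $\Sigma_0$, closer to $B$ than to $A$. So (ii) holds.

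We have $\underline\omega\geq\varpi$ on $\Sigma_0\cup\Sigma_2$. Hence $\varpi$ is a support at the points of $\partial V$ over $\partial H_B$, including the corner of $O$. The remaining points of $\partial V$ lie in $\Sigma_0\cup\Sigma_1$, off $\Gamma_B$. There $u\geq v^*$, so the odd reflection of $-v$ is a support. Thus $\omega\geq\underline\omega$, and the assertion follows because $E\subset\Sigma_0\cup\Sigma_2$.
\end{proof}

\begin{assertion}\label{as:II}
In type II, $\omega\geq0$ at the points of $E$ with $|w|$ large and $w\notin H_A\cap H_B$.
\end{assertion}

\begin{proof}
We may assume $d_A\leq d_B$, so that $\beta<\pi/2$. Let $O$ be the lift of $H_A$ through $C_1$, and $O'$ the lift of $H_B$ through $C_2$. Then
\[
V=\mathcal C\setminus\big(Z(0,d_A)\cup Z(2\pi+\gamma,d_B)\big).
\]
Property (b) holds for $0\leq\theta_0\leq\gamma$, because both half-planes are centered in the sector $[\theta_0-2\pi,\theta_0]$. It also holds for $\theta_0=\pi+\gamma/2$, because $d_A\leq d_B$. In particular $v(r,0)\leq v(r,\gamma)\leq v(r,2\pi)$. The reflection $\theta\mapsto2\pi-\theta$ maps $V\cap\{0<\theta<\pi\}$ into $V$, so~\eqref{eq:mp} on that sector gives
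\begin{equation}\label{eq:ang}
v(r,\pi-\alpha)\leq v(r,\pi+\alpha).
\end{equation}

On $\mathcal C_A$ and $\mathcal C_B$ we measure an angle $\tau\in[-2\pi,2\pi]$ from $AC_1$ and from $BC_2$, positively towards the exterior of the triangle. The segment $AB$ of $\Sigma_0$ has $\tau=2\pi-\alpha$ at $A$ and $\tau=2\pi-\beta$ at $B$. Using (b) with $\theta_0=0$ and $\theta_0=\gamma$, we define
\begin{align*}
u_A(r,\tau)&=\max_\pm v(r,\pm\tau)=v(r,|\tau|),\\
u_B(r,\tau)&=\max_\pm v(r,2\pi+\gamma\pm\tau)=v(r,2\pi+\gamma-|\tau|).
\end{align*}

The banks of $\Gamma_A$ have $|\tau|=\pi\pm\alpha$ at $A$. At distance $r$ from $A$ we have $u_B=v(r+L,\pi-\alpha)$. So $u_B\leq u_A$ there, by (a) and~\eqref{eq:ang}. On the upper bank of $\Gamma_B$, at distance $r$ from $B$,
\[
u_A=v(r+L,2\pi-\alpha)\leq v(r,2\pi-\alpha)=u_B .
\]

On the lower bank of $\Gamma_B$ we replace (i) by a small change in the definition of $u$. Crossing this bank leads to the upper points of $\Sigma_2$. For such a point $p$, let $\phi_1=\angle BAp$ and let $\phi_2$ be the angle between $\Gamma_B$ and $Bp$. The continuation of $u_A$ across the bank, and the function $u_B$, are given by
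\[
u_A(p)=v(|pA|,2\pi-\alpha-\phi_1),\qquad u_B(p)=v(|pB|,2\pi-\alpha-2\beta+\phi_2).
\]
We keep $u=\max(u_A,u_B)$ on the region $\phi_1+\phi_2<2\beta$. This region lies between $\Gamma_B$ and the curve $\phi_1+\phi_2=2\beta$, which runs from $B$ to infinity. On that curve the two angular arguments agree, and $|pB|/|pA|=\sin\phi_1/\sin\phi_2\leq1$. So $u_A\leq u_B$ on it, by (a), and the curve plays the role of the bank in (i).

The added region has $|\tau|\geq\pi-\beta>\pi/2$ at $B$, so it misses $O'$. Hence $u=u_B=0$ on $O'$. Also $u_A=0$ on $O$. A point $p\in O\cap\Sigma_0$ is upper, and it exists only if $\alpha>\pi/2$. At such a point $u_B(p)=v(|pB|,\theta)$, where $\theta=\pi-\alpha+\angle ABp<\pi$ is the angle between $p-B$ and $C-A$. Since $\alpha$ is obtuse, $\langle p-B,C-A\rangle\geq\langle p-A,C-A\rangle$. So $|pB|\cos\theta\geq d_A$ and $u_B(p)=0$. This proves (ii).

The functions $u_A$ and $u_B$ dominate the mirror images of $v$ in the two lines of $\partial V$. So the odd reflections of $-v$ are supports, and $\omega\geq\underline\omega\geq0$ outside $V$. Finally, $V\cap E$ is the part of $V$ with $2\pi+\gamma<\theta<4\pi$, which lies over $H_A\cap H_B$ when $|w|$ is large.
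\end{proof}

In type III, let $\Pi$ be the half-plane bounded by the line $AB$ that contains $C$. Over $\Pi$ there are a single sheet $P$ and a double cover $S$ branched at $C$. The boundary of $S$ consists of a line $l$ through $A$ and $B$ and a second line $l'$. Over the upper half-plane, let $P^*$ and $S^*$ be the sheets attached to $P$ and to $l$ outside the segment $AB$. Along that segment, $P$ is attached to $S^*$ and $l$ is attached to $P^*$. The end $E$ lies in $P\cup P^*$. After reflecting the starred sheets in the line $AB$, the restrictions $\omega_P,\omega_{P^*},\omega_{S^*}$ are functions on $\Pi$, and $\omega_S$ is a two-valued function on $\Pi$.

\begin{assertion}\label{as:III}
In type III, $\omega_P\geq\omega_{P^*}\geq\omega_S$ and $\omega_P\geq\omega_{S^*}\geq\omega_S$.
\end{assertion}

\begin{proof}
Consider the four differences in the statement together with $\omega_P-\omega_S$, up to the boundary. They tend to zero at infinity and at $A$ and $B$. Those involving $\omega_S$ tend to $+\infty$ at $C$ and at the points of $l'$ over $A$ and $B$. Suppose that their least value is $-\delta<0$. By~\eqref{eq:mp}, it is attained only over points $x\in\partial\Pi$. So $\omega(p)-\omega(p')=-\delta$ for two points $p,p'$ over such an $x$.

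Suppose that $p'\notin l'$. Then $p\in\partial P$ and $p'\in l$. Subtract from $\omega$ near $p$ the mirror image of $\omega$ near $p'$. If $x$ is outside the segment $AB$, the two halves of this difference are $\omega_P-\omega_{S^*}$ and $\omega_{P^*}-\omega_S$. If $x$ is inside, they are $\omega_P-\omega_{P^*}$ and $\omega_{S^*}-\omega_S$. In both cases we get a negative local minimum, contrary to~\eqref{eq:mp}.

So $p'\in l'$. Let $\Gamma\subset\Pi$ be the ray from $C$ pointing away from $x$. Its two lifts starting at $C$ bound a slit plane $\Lambda\subset\Sigma$ that contains $l'$. For $y\in\Sigma\setminus\Lambda$ not lying over $\Gamma$, let $y'\in\Lambda$ be the point over the mirror image of $w(y)$ in the line $Cx$. The function $\omega(y)-\omega(y')$ equals $-\delta$ at $p$. It is $+\infty$ at $A$ and $B$, and it tends to zero at infinity and on $\partial\Lambda$. By~\eqref{eq:mp}, its infimum is reached on the third lift of $\Gamma$, which lies in $P$. But there it is a value of $\omega_P-\omega_S$ at an interior point of $\Pi$, and these values exceed $-\delta$. This is a contradiction.
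\end{proof}

\subsection{Non-existence of the annulus}

Let $K_0$ be the modified Bessel function. Recall that $K_0(|w|)$ solves $\Delta\phi=\phi$, that $K_0(r)\sim\sqrt{\pi/2r}\,e^{-r}$, and that
\begin{equation}\label{eq:K0}
\int_{\{s>\rho\}}K_0(|w|)\,ds\,dt=\pi e^{-\rho}.
\end{equation}

\begin{assertion}\label{as:hopf}
Let $D\geq0$, $D\not\equiv0$, satisfy $\Delta D=qD$ on a half-plane, with $1\leq q\leq1+O(e^{-2|w|})$. On each closed sector of directions pointing strictly into the half-plane, $D\geq\varepsilon K_0(|w|)$ for some $\varepsilon>0$ and all large $|w|$.
\end{assertion}

\begin{proof}
By the strong maximum principle, $D>0$. Let $\nu$ be the inner unit normal, and put $K_\pm=K_0(|w-(R\pm d)\nu|)$ for $R\geq d>1$. Fix $d$ so large that $K_-\leq K_+/4$ far out in the sector. Let $U$ be the half-plane $\{\langle w,\nu\rangle>R\}$ minus the unit disk centered at $(R+d)\nu$. On $U$ we have $K_0(|w|)\leq K_+<1$, so $2(q-1)\leq K_+$ if $R$ is large. Then $G=K_++K_+^2-2K_-$ satisfies $\Delta G\geq qG$ on $U$. It is negative on the boundary line and tends to zero at infinity. Hence $D\geq\varepsilon G$ on $U$ for small $\varepsilon$, and $G\geq K_+/2$ far out in the sector.
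\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:annulus}]
We first check that the conclusion of one of Assertions~\ref{as:I}, \ref{as:II} and~\ref{as:III} holds for large $|w|$ even when the triangle degenerates. Since $w$ has degree three, different branch points have different images.

If $A=B$, then $\omega$ grows like $-\frac23\log|w-B|$ at $B$, while $\varpi$ grows like $-\frac12\log|w-B|$. So $\omega-\varpi\circ w$ tends to $+\infty$ at $B$, and it does so at the regular point over $C$ too. By~\eqref{eq:mp}, $\omega\geq\varpi\circ w$.

If $A,B,C$ are distinct and collinear, we move $C$ slightly off the line. If the middle point joins the same sheets as one of its neighbors, this remains true. Otherwise both outer transpositions differ from the middle one. Changing the side to which $C$ is moved conjugates one outer transposition by the middle one, so for one of the two sides they agree. In either case $\Sigma$ is a limit of covers of type I or of type III, and their inequalities pass to the limit by Lemma~\ref{lem:exist}.

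Now assume that $\kappa$ behaves as in the statement of the lemma. Since $\omega=O(e^{-|w|})$, the value of $\kappa(W)$ does not change if we integrate only over a small sector around the real direction of $W$.

Suppose that $\omega\geq\varpi$ far out in $E$, and translate $w$ so that $B+C=0$. The function $D=\omega-\varpi$ does not vanish identically there, by analytic continuation, because $\varpi\circ w$ is singular at the regular point over $C$. We have $f(\omega)\geq f(\varpi)+D$. The integrals of $f(\varpi)$ over the two wings of $E$ cancel, since $\varpi$ is odd. By Assertion~\ref{as:hopf} and~\eqref{eq:K0}, the two values of $\kappa$ on $E$ have positive sum, a contradiction.

In type II, the lines $\partial H_A$ and $\partial H_B$ are not both parallel to the real axis. So $\omega\geq0$ on a half-plane of $E$ into which a real direction points strictly. Assertion~\ref{as:hopf} with $D=\omega$ gives $\kappa>0$ on the corresponding wing, a contradiction.

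Finally, suppose that the inequalities of Assertion~\ref{as:III} hold. If a real direction points into $\Pi$, we use $\omega_P\geq\omega_S$ on a sector around it. If the line $AB$ is parallel to the real axis, a wing of $E$ consists of quadrants of $P$ and $P^*$. We compare them with the quadrants of $S^*$ and $S$ that form a wing along $l$. In both cases, $\kappa$ on a wing of $E$ is at least $\kappa$ on a wing of the double pole, which is positive. This contradiction proves Lemma~\ref{lem:annulus}, and with it Theorem~\ref{th:main}.
\end{proof}

\end{document}
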